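\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{\bf An upper bound for set families with short runs\\ of intersection sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that if the intersection sizes of a family $\F\subseteq 2^{[n]}$ include at most $cn$ consecutive integers, where $c>0$ is an absolute constant, then $|\F|\le 2^{n/2+o(n)}$. This confirms a conjecture of Mubayi and R\"odl up to the value of $c$. For pairs of families we solve the corresponding problem up to a factor $n+1$, for runs of every length.
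\end{abstract}

\section{Introduction}

For $\cA,\cB\subseteq 2^{[n]}$ let $l(\cA,\cB)$ be the largest number of consecutive integers contained in
$$\{|A\cap B| : A\in\cA,\ B\in\cB\},$$
and put $l(\F)=l(\F,\F)$. The family of all unions of $\lfloor n/2\rfloor$ disjoint pairs has $l(\F)=1$ and
$$|\F|=2^{\lfloor n/2\rfloor}.$$
By the Eventown theorem of Berlekamp \cite{Ber} and Graver \cite{Gra}, no family with even intersections is larger. At the other extreme, Frankl and R\"odl \cite{FR} proved that the absence of the single value $\lfloor n/4\rfloor$ forces $|\F|\le(2-\e)^n$. A recent account of forbidden intersections is given in \cite{AKKR}.

Mubayi and R\"odl \cite{MR} studied the range between these two theorems. Building on work of Sgall \cite{Sgall}, they showed that if $l(\F)=l$ and $n$ is large, then
\begin{equation}\label{e:MR}
|\F|\ll\min\big\{1.622^n\,100^{\,l},\ 2^{n/2+l\log^2n}\big\}.
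\end{equation}
Thus the Eventown exponent is correct for $l=o(n/\log^2 n)$. They conjectured that it remains correct for runs of linear length, namely that $|\F|\le 2^{n/2+o(n)}$ as long as $l<n/10$. Later, Rao and Yehudayoff \cite{RY} showed that above the size $2^{n/2+\e n}$ the distribution of $|A\cap B|$ is smooth, but smoothness alone does not force a given value to occur. Our main result gives the conjectured bound in a linear range.

\begin{theorem}\label{t:main}
There is an absolute constant $c>0$ with the following property. If $\e>0$, $n\ge n_0(\e)$ and $\F\subseteq 2^{[n]}$ satisfies $l(\F)\le cn$, then
$$|\F|< 2^{(1/2+\e)n}.$$
\end{theorem}

The point is that $c$ does not depend on $\e$. Our $c$ is very small, and we do not reach the value $1/10$ proposed in \cite{MR}.

The inductive methods of \cite{FR,Sgall,MR} deal with two families. In that setting we obtain an almost exact answer for every $l$. Sgall \cite{Sgall} proved that $|\cA||\cB|\le 2^{n+s-1}\binom n{s-1}$ if there are $s$ intersection sizes altogether. It turns out that only the longest run matters.

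\begin{theorem}\label{t:pairs}
If $\cA,\cB\subseteq 2^{[n]}$ and $l(\cA,\cB)\le l$, then
$$|\cA||\cB|\le (n+1)\,2^n\sum_{i<l}\binom ni .$$
\end{theorem}

This is sharp up to the factor $n+1$: take $\cA=2^{[n]}$ and let $\cB$ consist of all sets of size less than $l$. For one family Theorem \ref{t:pairs} gives $|\F|\ll 1.664^n$ in the whole range $l<n/10$. The example also shows that Theorem \ref{t:main} is false for pairs, so it needs a different proof.

\section{The proof of the main result}

We identify sets with vectors in $\{0,1\}^n$. Throughout, $\mu,\nu$ are probability measures on $\{0,1\}^n$, with means $m_\mu,m_\nu$ and covariance matrices $\Sigma_\mu,\Sigma_\nu$. For independent $X\sim\mu$, $Y\sim\nu$ put
$$U=\ip XY,\qquad \bar U=\ip{X-m_\mu}{Y-m_\nu},\qquad v=v(\mu,\nu)=\E\bar U^2=\tr\Sigma_\mu\Sigma_\nu,$$
$$\hat\nu(\xi)=\E e^{i\ip\xi Y},\qquad \disc(\theta)=\max_{|f|,|g|\le1}\big|\E f(X)g(Y)e^{i\theta U}\big|.$$
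For even $k$ let $R_k=X_1-X_2+\dots-X_k$, where the $X_j$ are independent copies of $X$. Applying H\"older's inequality in $Y$ and expanding the $k$th power, we get
\begin{equation}\label{e:holder}
\disc(\theta)^k\le \E|\hat\nu(\theta R_k)|.
\end{equation}

The letter $G$ denotes a standard Gaussian vector in $\R^n$, independent of all variables introduced before it. We write $H$, $D$, $I$ for entropy, relative entropy and mutual information, with natural logarithms. Besides the chain rule and data processing we use three standard facts:
\begin{gather}
\log\E_P\, e^{\phi}=\max_{P'}\big(\E_{P'}\phi-D(P'\|P)\big),\label{e:gibbs}\\
P'(\mathcal E)\ge\tfrac12\ \Longrightarrow\ \log\frac1{P(\mathcal E)}\le 2D(P'\|P)+2,\label{e:event}\\
I(V;V+\sigma G)\le \E|V|^2/(2\sigma^2).\label{e:channel}
\end{gather}
Implied constants are absolute unless indicated, and $n$ is large in terms of all fixed parameters.

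\medskip
The exponent $1/2$ enters only through the first lemma, which is a form of a result of Rao and Yehudayoff \cite{RY}. We include a short proof.

\begin{lemma}\label{l:RY}
Let $\mu=\nu$ be uniform on $\F$, where $|\F|\ge 2^{(1/2+\e)n}$, and let $\theta\notin2\pi\Z$. Then $\disc(\theta)\le 2^{-\e n/s}$ for some $s=s(\e,\theta)$.
\end{lemma}

\begin{proof}
Let $s\ge2$ and $1/p+1/s=1$. Take complex $a,b$ with $|a|=1-t$ and $|b|=t$. One of the numbers $|a+b|^2$, $|a+e^{i\theta}b|^2$ is at most $1-c_\theta t(1-t)$, where $c_\theta>0$. Hence
$$|a+b|^s+|a+e^{i\theta}b|^s\le 1+\big(1-c_\theta t(1-t)\big)^{s/2},\qquad \|(a,b)\|_p^s\ge t^t(1-t)^{1-t}\ge\tfrac12 .$$
If $t$ is close to $0$ or $1$, then the first expression is at most $2^{1+\e}$ times the second for every $s$. For the remaining $t$ this holds once $s$ is large. So the matrix $(e^{i\theta xy})_{x,y\in\{0,1\}}$ has norm at most $2^{(1+\e)/s}$ from $\ell^p$ to $\ell^s$. Since $p\le s$, Minkowski's inequality bounds the norm of its $n$th tensor power by $2^{(1+\e)n/s}$. Therefore $\disc(\theta)\le 2^{(1+\e)n/s}|\F|^{2/p-2}\le 2^{-\e n/s}$.
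\end{proof}

We shall work with measures whose first two moments change little under conditioning. Related decompositions of measures were studied by Eldan \cite{Eldan}. Put
$$L(\mu)=\tr\Sigma_\mu+\log\det(\Id+\Sigma_\mu),\qquad p_\mu(x)=(x-m_\mu)^T\big(\Id+(\Id+\Sigma_\mu)^{-1}\big)(x-m_\mu),$$
$$\Delta(\mu'\|\mu)=L(\mu)-L(\mu')+\E_{\mu'}p_\mu-\E_\mu p_\mu .$$
With $M=(\Id+\Sigma_\mu)^{-1/2}(\Sigma_{\mu'}-\Sigma_\mu)(\Id+\Sigma_\mu)^{-1/2}$ we have
\begin{equation}\label{e:Delta}
\Delta(\mu'\|\mu)=p_\mu(m_{\mu'})+\tr M-\log\det(\Id+M)\ge|m_{\mu'}-m_\mu|^2 .
\end{equation}
Call $\mu$ \emph{$\eta$-stable} if $\eta\Delta(\mu'\|\mu)\le D(\mu'\|\mu)$ for all $\mu'$, and \emph{stable} if it is $\frac1{200}$-stable. A pair $(\mu,\nu)$ is \emph{good} if both measures are stable and $v\ge c_0n$, where $c_0=1/2000$.

\begin{lemma}\label{l:stable}
{\rm(i)} Let $w\ge0$ be a nonzero function, and let $\mu$ minimize $J(\mu')=\sum\mu'\log(\mu'/w)+\eta L(\mu')$ over probability measures on the support of $w$. Then $\mu$ is proportional to $we^{-\eta p_\mu}$ and
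\begin{equation}\label{e:J}
J(\mu')-J(\mu)=D(\mu'\|\mu)-\eta\Delta(\mu'\|\mu).
\end{equation}
In particular, $\mu$ is $\eta$-stable.

{\rm(ii)} Let $\mu$ be stable. Then $\E e^{\ip h{X-m_\mu}}\le e^{50|h|^2}$ for all $h\in\R^n$, and $\|\Sigma_\mu\|\le100$. If $d=D(\mu'\|\mu)$, then $|m_{\mu'}-m_\mu|^2\le200d$, and the matrices
$$\Sigma_{\mu'}-\Sigma_\mu\qquad\text{and}\qquad \E_{\mu'}(X-m_\mu)(X-m_\mu)^T-\Sigma_\mu$$
have trace norm $O(\sqrt{nd})$.
\end{lemma}

\begin{proof}
(i) Since $\Delta\ge0$, the measure $\mu$ also minimizes $J(\mu')+\eta\Delta(\mu'\|\mu)$. Up to a constant this is $D(\mu'\|\mu^*)$, where $\mu^*$ is proportional to $we^{-\eta p_\mu}$. So $\mu=\mu^*$, and \eqref{e:J} follows.

(ii) The bound for the means is \eqref{e:Delta}. By \eqref{e:gibbs} it gives the exponential moment, and hence $\|\Sigma_\mu\|\le100$. For $r>-1$ we have $r-\log(1+r)\ge\frac14\min(r^2,|r|)$. So by \eqref{e:Delta} the trace norm of $M$ is $O(\sqrt{nd}+d)$, and the same holds for the two matrices above. Their trace norms are also $O(n)$, so the term $d$ can be dropped.
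\end{proof}

In particular, for stable $\mu,\nu$ we have $v\le25n$, and the linear part $U-\E U-\bar U$ has variance at most $200n$. Thus $\operatorname{Var}U\le225n$.

By a \emph{normalized sum of length $k$} for $\mu$ we mean $S=k^{-1/2}\sum_{j\le k}\pm(X_j-m_\mu)$ with fixed signs. Lindeberg's method shows that such a sum is nearly Gaussian on the scale $\sqrt n$, even for bounded $k$.

\begin{lemma}\label{l:lindeberg}
Let $\mu$ be stable, let $S$ be a normalized sum of length $k$, and let $N$ be a centred Gaussian vector with covariance $\Sigma_\mu$.

{\rm(i)} Suppose that the law of $(X_1,\dots,X_k)$ has relative entropy $d$ with respect to $\mu^k$. Then for every $1$-Lipschitz function $\phi$
$$|\E\phi(S)-\E\phi(N)|\ll\sqrt d+k^{-1/6}\sqrt n .$$

{\rm(ii)} Let $\lambda>0$ be sufficiently small, $k\ge\lambda^{-6}$, $n\ge\lambda^{-3}$, and let the $X_j\sim\mu$ be independent. If $\Phi(0)=0$ and $|\nabla\Phi(z)|\le400\lambda^2|z|$, then
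$$\log\E e^{\Phi(S)}\le\E\Phi(N)+O(\lambda^3n).$$
\end{lemma}

\begin{proof}
(i) Put $\sigma=k^{-1/6}$. By the Lasry--Lions regularization \cite{LL} and a mollification, after changing $\phi$ by $O(\sigma\sqrt n)$ we may assume that it is smooth, $1$-Lipschitz and satisfies $\|\nabla^2\phi\|\ll1/(\sigma\sqrt n)$. The function $\tilde\phi(z)=\E\phi(z+\sigma G)$ differs from $\phi$ by at most $\sigma\sqrt n$. Moreover,
$$\psi(z)=\tr\big(\Sigma_\mu\nabla^2\tilde\phi(z)\big)=\sigma^{-1}\E\ip{\Sigma_\mu G}{\nabla\phi(z+\sigma G)}$$
is $O(\sigma^{-2})$-Lipschitz.

Let $X'\sim\mu'$, $d'=D(\mu'\|\mu)$, $V=\pm(X'-m_\mu)/\sqrt k$ and $Z_t=tV+\sigma G$. By Taylor's formula
$$\E\tilde\phi(z+V)=\tilde\phi(z)+O\big(\sqrt{d'/k}\big)+\int_0^1(1-t)\,\E\, V^T\nabla^2\phi(z+Z_t)V\,dt .$$
By \eqref{e:channel}, the law of $X'$ given $Z_t$ has average relative entropy $d'+I(X';Z_t)\le d'+n/(k\sigma^2)$ with respect to $\mu$. We condition on $Z_t$ and use Lemma \ref{l:stable}(ii). The expectation under the integral becomes
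$$\frac1k\,\E\psi(z+tV)+O\Big(\frac1{k\sigma}\sqrt{d'+n/(k\sigma^2)}\Big).$$
As $|V|\le\sqrt{n/k}$, we obtain
$$\E\tilde\phi(z+V)=\tilde\phi(z)+\frac{\psi(z)}{2k}+O\big(\sqrt{d'/k}+\sigma^{-2}k^{-3/2}\sqrt n\big).$$
By the heat equation, the same formula with $d'=0$ holds for $V=N/\sqrt k$. Now replace the summands of $S$ by independent Gaussians, from the last to the first. At step $j$ the measure $\mu'$ is the law of $X_j$ given $X_1,\dots,X_{j-1}$. The expectations of the numbers $d'$ add up to $d$, so the Cauchy--Schwarz inequality gives (i).

(ii) Apply (i) to $\phi(z)=|z|$ and to the law conditioned on $|S|\ge u$. We get $\log\Prob(|S|\ge u)^{-1}\gg u^2$ for $u\ge C\sqrt n$, with $C$ absolute. The same is true for $N$. Let $\Phi_0$ be the composition of $\Phi$ with the radial projection onto the ball of radius $C\sqrt n$. Since $|\Phi(z)|\le200\lambda^2|z|^2$, replacing $\Phi$ by $\Phi_0$ changes both $\log\E e^{\Phi(S)}$ and $\E\Phi(N)$ by $O(1)$. The function $\Phi_0$ is $O(\lambda^2\sqrt n)$-Lipschitz, so \eqref{e:gibbs} and (i) give
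$$\log\E e^{\Phi_0(S)}\le\E\Phi_0(N)+\max_{d\ge0}\Big(O(\lambda^2\sqrt n)\big(\sqrt d+\lambda\sqrt n\big)-d\Big)=\E\Phi_0(N)+O(\lambda^3n).\qedhere$$
\end{proof}

Next we treat small frequencies. Put $\Lambda_\kappa=\{\xi:|\hat\nu(\xi)|\ge e^{-\kappa n}\}$. We regard this symmetric set both as a subset of $\R^n$ and of $\T^n=(\R/2\pi\Z)^n$.

\begin{lemma}\label{l:small}
Let $(\mu,\nu)$ be good.

{\rm(i)} For every $\delta>0$ there is $\theta_0=\theta_0(\delta)>0$ such that for $|\theta|\le\theta_0$
$$\disc(\theta)\le e^{-\theta^2(v-\delta n)/2},\qquad \E e^{\theta\bar U}\le e^{\theta^2(v+\delta n)/2}.$$

{\rm(ii)} There are absolute constants $\kappa,\theta_1>0$ such that for $0<|\theta|\le\theta_1$, even $k\ge\theta^{-2}$ and all $a\in\R^n$
$$\Prob\big(\dist(a+\theta R_k,\Lambda_\kappa)\le\kappa\sqrt n\big)\le e^{-\kappa n}.$$
\end{lemma}

\begin{proof}
Let $\lambda$ be small, and let $S,T$ be independent normalized sums of independent copies of $X$ and $Y$, of even lengths $k,k'\ge\lambda^{-6}$. Let $N$ be Gaussian with covariance $\Sigma_\mu$, as before. The function $\Phi(z)=\log\E e^{\lambda\ip zT}$ is convex and $0\le\Phi(z)\le50\lambda^2|z|^2$, so $|\nabla\Phi(z)|\le200\lambda^2|z|$. Lemma \ref{l:lindeberg}(ii) for $S$, Jensen's inequality and Lemma \ref{l:lindeberg}(ii) for $T$ give
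\begin{equation}\label{e:mgf}
\log\E e^{\lambda\ip ST}\le\log\E e^{\lambda^2T^T\Sigma_\mu T/2}+O(\lambda^3n)\le\lambda^2v/2+O(\lambda^3n).
\end{equation}

Now let the signs in $S$ and $T$ alternate, and put
$$\varphi(z)=\E e^{i\lambda\ip zT}=|\hat\nu(\lambda z/\sqrt{k'})|^{k'},\qquad \Omega=\big\{z:\varphi(z)\ge\exp(-\lambda^2v/2+\lambda^{9/4}n)\big\}.$$
We claim that for every $a$
\begin{equation}\label{e:Omega}
\Prob\big(\dist(a+S,\Omega)\le\lambda\sqrt n\big)\le\exp(-\lambda^{15/8}n).
\end{equation}
Let $\sigma^2=\lambda^{-1/2}$, $\tilde\varphi(z)=\E\exp\big(i\lambda\ip zT+\lambda^2\sigma^2|T|^2/2\big)$ and $\Psi(z)=\E|\tilde\varphi(z+\sigma G)|^2$. Then $\varphi(z')=\E\tilde\varphi(z'+\sigma G)$. Shifting the Gaussian and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{e:shift}
\varphi(z')^2\le e^{|z-z'|^2/\sigma^2}\,\Psi(z).
\end{equation}
If $T'$ is an independent copy of $T$, then $\Psi(z)=\E\exp\big(i\lambda\ip z{T-T'}+\lambda^{3/2}\ip T{T'}\big)$. The vector $T''=(T-T')/\sqrt2$ is again a normalized sum, so
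\begin{align*}
\E\Psi(a+N)&\le\E\exp\big(-\lambda^2T''^{\,T}\Sigma_\mu T''+\lambda^{3/2}\ip T{T'}\big)\\
&\le\big(\E e^{-2\lambda^2T''^{\,T}\Sigma_\mu T''}\big)^{1/2}\big(\E e^{200\lambda^3|T|^2}\big)^{1/2}\le\exp\big(-\lambda^2v+O(\lambda^3n)\big)
\end{align*}
by Lemmas \ref{l:stable}(ii) and \ref{l:lindeberg}(ii). If $\dist(a+N,\Omega)\le\lambda^{7/8}\sqrt n$, then \eqref{e:shift} gives $\Psi(a+N)\ge\exp(-\lambda^2v+\lambda^{9/4}n)$. By Markov's inequality this has probability at most $1/2$. Hence $\E\dist(a+N,\Omega)\ge\frac12\lambda^{7/8}\sqrt n$. Apply Lemma \ref{l:lindeberg}(i) to $\phi(z)=\dist(a+z,\Omega)$ and to the law conditioned on the event in \eqref{e:Omega}. It gives $d\gg\lambda^{7/4}n$, which proves the claim.

For (i), fix a small $\lambda_1$ and let $0<|\theta|\le\lambda_1^7$. Choose an even $k=k'$ with $\lambda=|\theta|k\in[\lambda_1,2\lambda_1]$. By \eqref{e:holder}, Jensen's inequality and \eqref{e:Omega},
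$$\disc(\theta)^{k^2}\le\E\varphi(S)\le2\exp(-\lambda^2v/2+\lambda^{9/4}n).$$
If instead all signs in $T$ are positive and all signs in $S$ equal that of $\theta$, then two applications of Jensen's inequality give $(\E e^{\theta\bar U})^{k^2}\le\E e^{\lambda\ip ST}$, and we use \eqref{e:mgf}. Both bounds in (i) follow when $\lambda_1$ is small in terms of $\delta$.

For (ii), fix a small absolute $\lambda_1$ and an even $k'\ge\lambda_1^{-6}$, and put $\theta_1=\lambda_1/k'$. Let $k$ be the least even integer with $\lambda=|\theta|\sqrt{kk'}\ge\lambda_1$. Then $\lambda\le2\lambda_1$, $k'\le k\le\theta^{-2}$ and $|\theta|R_k=\lambda S/\sqrt{k'}$. Since $v\ge c_0n$, we have $\Lambda_\kappa\subseteq\lambda\Omega/\sqrt{k'}$ for a small absolute $\kappa$. So \eqref{e:Omega} proves (ii) for this $k$. For larger $k$, condition on the additional summands.
\end{proof}

The two bounds in Lemma \ref{l:small}(i) have matching constants, and this forces a central limit theorem. We use Hardy's theorem \cite{Hardy} in the following form: if $\phi$ is entire, $b>0$, $|\phi(z)|\le e^{b|z|^2}$ on $\mathbb C$ and $|\phi(x)|\le e^{-bx^2}$ on $\R$, then $\phi(z)=\phi(0)e^{-bz^2}$.

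\begin{corollary}\label{c:clt}
Every sequence of good pairs with $n\to\infty$ has a subsequence along which $v/n\to s^2>0$ and
$$n^{-1/2}\big(\bar U,\ U-\E U-\bar U\big)\to(Z,Z')$$
in distribution, where $Z$ is a centred Gaussian of variance $s^2$, independent of $Z'$. All exponential moments of the left-hand side remain bounded.
\end{corollary}

\begin{proof}
The moments are bounded by Lemmas \ref{l:stable}(ii) and \ref{l:small}(i), so a convergent subsequence exists. For real $a$ put $\phi(z)=\E e^{izZ+iaZ'}$. The difference $U-\bar U$ is a function of $X$ plus a function of $Y$. Hence Lemma \ref{l:small}(i) gives $|\phi(x)|\le e^{-s^2x^2/2}$ on $\R$ and $|\phi(z)|\le e^{s^2|z|^2/2}$ on $\mathbb C$. So $\phi(z)=e^{-s^2z^2/2}\,\E e^{iaZ'}$.
\end{proof}

For large frequencies we need additive structure in $\Lambda_\kappa$. The next lemma combines the iterated spectra used for approximate duality in \cite{BZ,BLR,BDL} with Tao's entropic Balog--Szemer\'edi--Gowers argument \cite{Tao}. The Gaussian noise allows irrational frequencies.

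\begin{lemma}\label{l:bsg}
For $\kappa,\delta,\rho>0$ and even $k_1$ there is $\zeta>0$ such that the following holds. If $\disc(\theta)\ge e^{-\zeta n}$, then there are independent random variables $W,W'$ with values in $\Lambda_\kappa\cap\theta\Z^n\subseteq\T^n$, and an even $k\ge k_1$, such that
$$D(W\|\theta R_k),\quad I(W;W+W'+\rho G),\quad I(W';W+W'+\rho G)\quad\text{are at most }\ 21\delta n .$$
If $q\theta\in2\pi\Z$ for a positive integer $q$, one may take $\rho=0$, with $\zeta$ depending also on $q$.
\end{lemma}

\begin{proof}
Let $V,V'$ be independent copies of a symmetric variable with $|\hat\nu(V)|\ge\beta$ always. For a suitable unimodular function $u$, the Cauchy--Schwarz inequality gives
$$\beta^2\le\E_Y\big|\E_V\, u(V)e^{i\ip VY}\big|^2\le\E|\hat\nu(V-V')|=\E|\hat\nu(V+V')|.$$
So $|\hat\nu(V+V')|\ge\beta^2/2$ with probability at least $\beta^2/2$. Put $\beta_0=e^{-k_1\zeta n}/2$ and $\beta_{i+1}=\beta_i^2/2$. By \eqref{e:holder}, $|\hat\nu(\theta R_{k_1})|\ge\beta_0$ with probability at least $\beta_0$.

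Place independent copies of $\theta R_{k_1}$ at the leaves of a binary tree of height $m$, and assign to each node the sum of its two children. Let $\mathcal E$ be the event that, for every $i$, all nodes of height $i$ have $|\hat\nu|\ge\beta_i$. Induction on the height shows that, for $\zeta$ small in terms of $m,k_1,\delta,\kappa$, we have $\Prob(\mathcal E)\ge e^{-\delta n}$ and $\beta_m\ge e^{-\kappa n}$. From now on we condition on $\mathcal E$. By symmetry all nodes of height $i$ have the same law, say that of $V_i$.

Put $\rho_1=\rho\sqrt\delta$ and $I_i=I(V_i;V_i+\rho_1G)$. Then $0\le I_i\le Cn$, where $C=\pi^2/\rho_1^2$ by \eqref{e:channel}, or $C=\log q$ if $\rho=0$. We take $m>C/\delta$. Then $I_{i+1}\le I_i+\delta n$ for some $i<m$. Let $A,B$ be the values at two siblings of height $i$, let $k=2^ik_1$, and let $O=A+B+\rho_1G$. The bound on $\Prob(\mathcal E)$ gives $I(A;B)\le\delta n$ and $D(A\|\theta R_k)\le\delta n$. Hence
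$$I(O;B)=I_{i+1}-I(A;A+\rho_1G\mid B)\le I_{i+1}-I_i+I(A;B)\le2\delta n,$$
and similarly $I(O;A)\le2\delta n$.

Let $(A',B',G')$ be a copy of $(A,B,G)$, conditionally independent of it given $O$. Then
$$A-B'=A'-B+\Xi,\qquad \Xi=\rho_1(G'-G),\qquad\E|\Xi|^2\le4\delta\rho^2n .$$
We have $I(A;A',B)\le I(A;B)+I(O;A')\le3\delta n$, and in the same way $I(B';A',B)\le3\delta n$. Put $Z=A-B'+\rho G''$ with a new Gaussian $G''$. By \eqref{e:channel},
$$I(A;Z)\le I(A;A',B)+I(\Xi;\Xi+\rho G'')\le5\delta n,$$
and likewise $I(B';Z)\le5\delta n$. Conditional independence gives $I(O;A,B')\le4\delta n$. Therefore $I(A;Z\mid O)$ and $I(B';Z\mid O)$ are at most $9\delta n$. The law of $A$ given $O$ has average relative entropy at most $3\delta n$ with respect to $\theta R_k$. Fix a value of $O$ for which these three quantities add up to at most $21\delta n$, and let $W=A$ and $W'=-B'$ under this conditioning.
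\end{proof}

For rational frequencies we apply the polynomial Freiman--Ruzsa theorem of Gowers, Green, Manners and Tao \cite{GGMT}. Write $d[W;W']=H(W-W')-\frac12H(W)-\frac12H(W')$ for independent $W,W'$.

\begin{theorem}\label{t:pfr}
Let $W,W'$ take values in $\Z_q^n$. There is a subgroup $K$ such that a uniform element $U_K$ of $K$ satisfies $d[W;U_K]\ll_q d[W;W']$.
\end{theorem}

It follows that every large Fourier coefficient of $U$ comes from a congruence with bounded modulus.

\begin{lemma}\label{l:large}
There is an absolute integer $Q$ such that for all $\gamma,\tau>0$ there is $\zeta>0$ with the following property. If $(\mu,\nu)$ is good and $\disc(\theta)\ge e^{-\zeta n}$, then $|\theta-2\pi a/q|<\tau$ for some reduced fraction $a/q$ with $q\mid Q$, and $U$ is constant modulo $q$ on some $A\times B$ with $\mu(A),\nu(B)\ge e^{-\gamma n}$.
\end{lemma}

\begin{proof}
Take $\kappa,\theta_1$ from Lemma \ref{l:small}(ii), and put $j_0=\lceil2\pi/\theta_1\rceil$, $Q=j_0!$.

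Suppose first that $\theta=2\pi a/q$, in lowest terms, with $q\mid Q$. Apply Lemma \ref{l:bsg} with $\rho=0$, $k_1=2$, a small $\delta$, and $\Lambda_\delta$ in place of $\Lambda_\kappa$. Then $d[W;-W']\le21\delta n$ in the group $\theta\Z^n\cong\Z_q^n$. Let $K$ be given by Theorem \ref{t:pfr} and let $\overline W=W+K$. We have
$$H(\overline W)+\big(\log|K|-H(W\mid\overline W)\big)=2d[W;U_K]=O(\delta n),$$
and both summands are nonnegative. By the bound on the second, some coset of $K$ contains $|K|e^{-O(\delta n)}$ points of $\Lambda_\delta$. The average of $|\hat\nu|^2$ over this coset is at most $\Prob(Y-Y'\in K^\perp)$, where $Y'$ is an independent copy of $Y$. So some coset $B$ of $K^\perp\subseteq\Z^n$ has $\nu(B)\ge e^{-O(\delta n)}$. By the bound on the first summand,
$$\min_{\xi}\log\frac1{\Prob(\theta R_k\in\xi+K)}\le H(\overline W)+D(W\|\theta R_k)=O(\delta n).$$
Fixing all summands of $R_k$ but one, we find a set $A=\{x:\theta x\in\xi'+K\}$ with $\mu(A)\ge e^{-O(\delta n)}$. Fix $(x_0,y_0)\in A\times B$. Then $\ip{x-x_0}{y-y_0}\equiv0\pmod q$ on $A\times B$. At the cost of a factor $q$ in each measure we may also fix $\ip x{y_0}$ and $\ip{x_0}y$ modulo $q$, and then $U$ is constant modulo $q$. This proves the lemma for such $\theta$, with some $\zeta=\zeta_0(\gamma)$.

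For general $\theta$ we may assume $\tau,\zeta\le\zeta_0/2$. Expanding $e^{i\theta'U}=\prod_j\big(1+(e^{i\theta'}-1)X_jY_j\big)$ gives $\disc(\theta^*+\theta')\le e^{|\theta'|n}\disc(\theta^*)$. So we are done if $\theta$ is at distance less than $\tau$ from $\frac{2\pi}Q\Z$. Assume that it is not. By Dirichlet's theorem there is $1\le j\le j_0$ with $j\theta\equiv\theta'\pmod{2\pi}$ and $\tau\le|\theta'|\le\theta_1$.

Apply Lemma \ref{l:bsg} with $k_1\ge\tau^{-2}$, $\rho^2=\kappa^2/(2j_0+2)$ and a small $\delta$. Take copies $W_0,W_1$ of $W$, copies $W'_1,\dots,W'_j$ of $W'$ and Gaussians $G_0,\dots,G_j$, all independent. Put
$$O_1=\sum_{i=1}^j(W_0+W_i'+\rho G_i),\qquad O_2=W_1+\rho G_0+\sum_{i=1}^jW_i',\qquad O=O_1-O_2 .$$
The summands of $O_1$ are independent given $W_0$, so $I(W_0;O_1)\le21j\delta n$. The $W'_i$ are independent, so
$$I(W_0,O_1;O_2)\le I(W_1',\dots,W_j';O_2)\le\sum_{i}I\big(W_i';O_2\mid(W'_h)_{h\ne i}\big)\le21j\delta n .$$
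Hence $I(W_0;O)\le42j\delta n$. Thus the law of $(W_0,O)$ has relative entropy $O(\delta n)$ with respect to the product of the laws of $\theta R_k$ and $O$. Now $jW_0-O$ is $W_1$ plus Gaussian noise of variance $(j+1)\rho^2$ in each coordinate. So $\dist(jW_0-O,\Lambda_\kappa)\le\kappa\sqrt n$ with probability at least $1/2$. Under the product law $jW_0$ is distributed as $\theta'R_k$, and this event has probability at most $e^{-\kappa n}$ by Lemma \ref{l:small}(ii). For small $\delta$ this contradicts \eqref{e:event}.
\end{proof}

From now on $Q$ is this constant. Together, the last results show that congruences are the only obstruction near the mean.

\begin{lemma}\label{l:local}
Fix $\gamma,C>0$. Let $(\mu,\nu)$ be good, let $q\mid Q$, and let $t$ be an integer with $|t-\E U|\le C\sqrt n$ and $U\equiv t\pmod q$ almost surely. Suppose that $q'\mid q$ whenever $q'\mid Q$ and $U$ is constant modulo $q'$ on some $A\times B$ with $\mu(A),\nu(B)\ge e^{-\gamma n}$. Then $\Prob(U=t)>0$.
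\end{lemma}

\begin{proof}
Let $\tau=\min(\pi/Q,\theta_0(c_0/2))$. We have
$$\Prob(U=t)=\frac q{2\pi}\int_{-\pi/q}^{\pi/q}\E e^{i\theta(U-t)}d\theta .$$
By Lemma \ref{l:large} and the hypothesis, the integrand is at most $e^{-\zeta n}$ in modulus for $\tau\le|\theta|\le\pi/q$. For $|\theta|\le\tau$ it is at most $e^{-c_0\theta^2n/4}$ by Lemma \ref{l:small}(i). Suppose that there are counterexamples with $n\to\infty$. Pass to a subsequence as in Corollary \ref{c:clt}, on which $q$ is fixed and $(t-\E U)/\sqrt n\to u$. By dominated convergence, $\sqrt n\,\Prob(U=t)$ tends to $q$ times the density of $Z+Z'$ at $u$. This density is positive, a contradiction.
\end{proof}

The last lemma lets us fix all the congruences in advance.

\begin{lemma}\label{l:residue}
For every $\gamma_0>0$ there is $\gamma_1>0$ with the following property. Let $\Theta(x,y)\le1$ and $\E\Theta(X,Y)\ge1/(4Q)$. Then there are sets $A,B$, a divisor $q$ of $Q$ and $\alpha,\beta\in[\gamma_1,\gamma_0]$ such that

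{\rm(a)} $\mu(A)\ge e^{-\alpha n}$, $\nu(B)\ge e^{-\beta n}$, $\E(\Theta\mid A\times B)>0$, and $U$ is constant modulo $q$ on $A\times B$;

{\rm(b)} if $q'\mid Q$ and $U$ is constant modulo $q'$ on $A'\times B'\subseteq A\times B$, where $\mu(A')\ge e^{-10\alpha n}$ and $\nu(B')\ge e^{-10\beta n}$, then $q'\mid q$.
\end{lemma}

\begin{proof}
We proceed in rounds. A round has parameters $\gamma,\delta$ with $2\gamma\cdot10^{(\log Q)/\delta}\le\delta\le\gamma_0$. It starts with sets $A^*,B^*$ of measure at least $e^{-\gamma n}$, such that $U$ is constant modulo $q$ on $A^*\times B^*$ and the mean of $\Theta$ there is at least $1/(4Q)-o(1)$. In the first round these are the supports of $\mu,\nu$, and $q=1$.

For nonempty $A\subseteq A^*$ let $[A]\subseteq\Z_Q^n$ be the subgroup generated by $A-A$, and put $\alpha(A)=\max\big(2\gamma,\,n^{-1}\log(1/\mu(A))\big)$. As long as the remaining part of $A^*$ has measure at least $e^{-2\gamma n}$, remove from it a nonempty subset $A$ minimizing
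$$\log|[A]|+\delta n\log_{10}\alpha(A).$$
Comparison with the whole remaining part gives $\alpha(A)\le\delta$. If $A'\subseteq A$ and $\mu(A')\ge e^{-10\alpha(A)n}$, then by minimality $[A']$ has index at most $e^{\delta n}$ in $[A]$. Split $B^*$ in the same way. The leftovers have relative measure $o(1)$ and $\Theta\le1$, so the mean of $\Theta$ on some product $A\times B$ of two parts is at least $1/(4Q)-o(1)$. Let $\alpha,\beta$ be the corresponding parameters. If (b) holds, we stop.

Otherwise take $q'\nmid q$ and $A',B'$ violating (b). Then $[A']$ and $[B']$ are orthogonal modulo $q'$. The elements of $[A']$ define characters of $[B]/[B']$. Hence the elements of $[A]$ orthogonal to all of $[B]$ modulo $q'$ form a subgroup of index at most $e^{2\delta n}$. Split $A$ by the cosets of this subgroup and by the value of $\ip x{y_0}$ modulo $q'$, for one fixed $y_0\in B$. Split $B$ likewise. On each product of two parts, $U$ is constant modulo $\operatorname{lcm}(q,q')$. There are at most $Qe^{2\delta n}$ parts on each side, and those of measure less than $e^{-4\delta n}$ have total relative measure $o(1)$. So we can start a new round with $4\delta$ in place of $\gamma$ and $\operatorname{lcm}(q,q')$ in place of $q$.

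There are at most $1+\log_2Q$ rounds. We choose their parameters in advance, from the last round to the first, and let $\gamma_1$ be the value of $\gamma$ in the first round.
\end{proof}

We deduce Theorem \ref{t:main} from the following statement about one residue class.

\begin{theorem}\label{t:class}
There is an absolute constant $c_1\in(0,1)$ with the following property. Let $\mu,\nu$ be $\frac1{100}$-stable, let $v\ge2c_0n$, and suppose that $\Prob(U\equiv r\bmod Q)\ge1/(2Q)$. Then $\Prob(U=t)>0$ for every $t\equiv r\pmod Q$ with $|t-\E U|\le c_1n$.
\end{theorem}

\begin{proof}[Deduction of Theorem \ref{t:main}]
Let $|\F|\ge2^{(1/2+\e)n}$ and let $u$ be the uniform measure on $\F$. Start with $w=u$. While the total mass of $w$ is at least $e^{-n/100}$, take the measure given by Lemma \ref{l:stable}(i) with $\eta=1/100$, and subtract from $w$ the largest multiple of it that keeps $w\ge0$. The support of $w$ shrinks at each step. We end with $u=\sum_a\lambda_a\mu_a+w$, where the $\mu_a$ are $\frac1{100}$-stable and $\sum\lambda_a=1-o(1)$.

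Since $0\le p_\mu\le2n$, we have $\mu_a\le e^{3n/100}u$, so $H(\mu_a)\ge0.3n$. A bit of variance $s^2$ has entropy at most $1.4s$, and hence $\tr\Sigma_{\mu_a}\ge n/25$. Choose $a,b$ independently with probabilities proportional to $\lambda_a$, and then $X\sim\mu_a$, $Y\sim\mu_b$. Put
$$\xi=v(\mu_a,\mu_b)/n\in[0,25],\qquad \xi'=\ip{m_{\mu_a}}{m_{\mu_b}}/n\in[0,1].$$
Here we use that there is only one family:
$$\E\xi=n^{-1}\tr\big((\E\Sigma_{\mu_a})^2\big)\ge n^{-2}(\E\tr\Sigma_{\mu_a})^2\ge1/625>2c_0 .$$

A fixed monomial in $\xi,\xi'$ is a sum of polynomially many products $f(a)g(b)$ with $|f|,|g|\le1$. By Lemma \ref{l:RY} its correlation with $e^{2\pi ijU/Q}$ is $o(1)$ for $0<j<Q$. By the Weierstrass theorem, for every fixed continuous $\chi$ and every $r$,
\begin{equation}\label{e:equi}
\E\,\chi(\xi,\xi')\,\mathbf 1_{U\equiv r\,(Q)}=Q^{-1}\E\chi(\xi,\xi')+o(1).
\end{equation}
Fix a finite continuous partition of unity $\{\psi_i\}$ on $[0,1]$, with $\psi_i$ supported in an interval $\mathcal I_i$ of length $c_1$. For some $i$, the function $\chi=\max(\xi-2c_0,0)\,\psi_i(\xi')$ has expectation $\gg1$. By \eqref{e:equi}, for every $r$ there are $a,b$ with $\chi>0$ and $\Prob(U\equiv r\bmod Q\mid a,b)\ge1/(2Q)$. Theorem \ref{t:class} shows that every $t\equiv r\pmod Q$ in $n\mathcal I_i$ is an intersection size in $\F$. Since $r$ is arbitrary, $l(\F)\ge c_1n-1$, and we can take $c=c_1/2$.
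\end{proof}

\begin{proof}[Proof of Theorem \ref{t:class}]
We fix the congruences and then move the mean of $U$ to $t$ in steps of order $\sqrt n$. Put
$$J(\mu')=D(\mu'\|\mu)-\tfrac1{200}\Delta(\mu'\|\mu),\qquad\text{so that}\qquad\tfrac12D(\mu'\|\mu)\le J(\mu')\le D(\mu'\|\mu).$$
Up to a constant, this is the functional of Lemma \ref{l:stable}(i) with $\eta=1/200$ and $w=\mu e^{\eta p_\mu}$. For a nonempty subset $A$ of the support of $\mu$, let $\mu_A$ minimize $J$ among the measures on $A$, and put $J(A)=J(\mu_A)$. Then $\mu_A$ is stable. Using also \eqref{e:J}, we have for $A'\subseteq A$
\begin{equation}\label{e:JA}
\tfrac12\log\frac1{\mu(A)}\le J(A)\le\log\frac1{\mu(A)},\qquad J(A')\le J(A)+\log\frac1{\mu_A(A')}.
\end{equation}
Define $\nu_B$ and $J(B)$ in the same way, and let $E(A,B)$ be the mean of $U$ under $\mu_A\times\nu_B$. By Lemma \ref{l:stable}(ii),
$$|v(\mu_A,\nu_B)-v(\mu,\nu)|\ll\sqrt{nJ(A)}+\sqrt{nJ(B)}.$$
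So there is an absolute $\gamma_0>0$ such that $(\mu_A,\nu_B)$ is good whenever $J(A),J(B)\le2\gamma_0n$.

\smallskip
\emph{Claim 1. Let $\mu',\nu'$ be probability measures on $A,B$ with $\E_{\mu'\times\nu'}(U-t^*)^2\le Mn$. Then there are $A'\subseteq A$, $B'\subseteq B$ with $\mu'(A'),\nu'(B')\ge1/2$ and $|E(A',B')-t^*|\le2\sqrt{Mn}$.}

Let $A'$ consist of the $x\in A$ with $\E_{\nu'}(\ip xY-t^*)^2\le2Mn$. Then let $B'$ consist of the $y\in B$ with $\E_{\mu_{A'}}(\ip Xy-t^*)^2\le4Mn$. The claim follows from Markov's inequality.

\smallskip
\emph{Claim 2. There is an absolute $C$ such that, if $(\mu_A,\nu_B)$ is good, then for either choice of sign there are $A'\subseteq A$, $B'\subseteq B$ with}
$$J(A')\le J(A)+C\sqrt n,\quad J(B')\le J(B)+C\sqrt n,\quad \sqrt n\le\pm\big(E(A',B')-E(A,B)\big)\le C\sqrt n .$$

In the proof of this claim $\bar U$ and $v$ refer to $(\mu_A,\nu_B)$. Put $\theta=\pm54/(c_0\sqrt n)$ and $t^*=E(A,B)+\theta v$. Let $P$ be the law of $(X,Y)$ with density proportional to $e^{\theta\bar U}$ with respect to $\mu_A\times\nu_B$. An exponential tilt only shifts a Gaussian variable. So Corollary \ref{c:clt} shows that, for large $n$,
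$$\E_P(U-t^*)^2\le226n,\qquad D(P\|\mu_A\times\nu_B)=O(1).$$
For $(X,Y)\sim P$ put $O=\sqrt{|\theta|}\,\big((X-m_{\mu_A})\pm(Y-m_{\nu_B})\big)+G$. In the joint density of $(X,Y,O)$, the cross term of the Gaussian factor cancels $e^{\theta\bar U}$. So $X$ and $Y$ are independent given $O$. Also $I(X,Y;O)=O(\sqrt n)$ by \eqref{e:channel}. By Markov's inequality, some conditional law $\mu'\times\nu'$ satisfies
$$\E_{\mu'\times\nu'}(U-t^*)^2\le700n,\qquad D(\mu'\|\mu_A)+D(\nu'\|\nu_B)=O(\sqrt n).$$
Claim 1 gives $A',B'$ with $|E(A',B')-t^*|\le53\sqrt n$, while $54\sqrt n\le|\theta|v\ll\sqrt n$. The bounds for $J$ follow from \eqref{e:event} and \eqref{e:JA}. This proves Claim 2.

\smallskip
We return to the pair $(\mu,\nu)$. Since $\operatorname{Var}U\le225n$, we can apply Lemma \ref{l:residue} with our $\gamma_0$ and
$$\Theta=\mathbf 1_{U\equiv r\,(Q)}-\frac{(U-\E U)^2}{900Qn}.$$
We obtain $A,B,q,\alpha,\beta$ and an absolute constant $\gamma_1$. Since $\E(\Theta\mid A\times B)>0$, we have $U\equiv r\pmod q$ on $A\times B$, and the mean of $(U-\E U)^2$ there is at most $900Qn$. Claim 1 and \eqref{e:JA} give $A_0\subseteq A$, $B_0\subseteq B$ with
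$$J(A_0)\le\alpha n+1,\qquad J(B_0)\le\beta n+1,\qquad E(A_0,B_0)=\E U+O(\sqrt n).$$

Put $c_1=\gamma_1/(4C)$, and let $t\equiv r\pmod Q$ with $|t-\E U|\le c_1n$. Apply Claim 2 repeatedly, moving towards $t$. During the first $\gamma_1\sqrt n/(2C)$ steps we have $J(A_i)\le2\alpha n$ and $J(B_i)\le2\beta n$, so the pairs remain good. Within these steps we reach $|E(A_i,B_i)-t|\le C\sqrt n$.

If $A'\subseteq A_i$ and $\mu_{A_i}(A')\ge e^{-\gamma_1n}$, then \eqref{e:JA} gives $J(A')\le3\alpha n$, and hence $\mu(A')\ge e^{-6\alpha n}$. The analogous statement holds for subsets of $B_i$. By Lemma \ref{l:residue}(b), the pair $(\mu_{A_i},\nu_{B_i})$ therefore satisfies the hypotheses of Lemma \ref{l:local} with $\gamma=\gamma_1$. So $\ip xy=t$ for some $x\in A_i$ and $y\in B_i$.
\end{proof}

\section{The proof of Theorem \ref{t:pairs}}

We use the coordinate induction of Frankl--R\"odl \cite{FR} and Sgall \cite{Sgall}, with one addition. Each member of the second family carries an integer, which records the contribution of the coordinates already removed. For a finite set $\cB\subseteq\{0,1\}^n\times\Z$ put
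$$V_\cB(x)=\{\ip xy+s:(y,s)\in\cB\}.$$
Theorem \ref{t:pairs} is the case $\cB\subseteq\{0,1\}^n\times\{0\}$, $m=n+1$ of the following lemma.

\begin{lemma}
Let $\cA\subseteq\{0,1\}^n$. Suppose that for every $x\in\cA$ the set $V_\cB(x)$ has at most $m$ elements and contains no $l+1$ consecutive integers. Then
$$|\cA||\cB|\le f(n,l):=m\,2^n\sum_{i<l}\binom ni .$$
\end{lemma}

\begin{proof}
The cases $l=0$ and $n=0$ are clear. Otherwise split $\cA$ and $\cB$ by the last binary coordinate and delete it, obtaining $\cA_0,\cA_1$ and $\cB_0,\cB_1$. For $j\in\{0,1\}$ put
$$\cB_1^j=\{(y,s+j):(y,s)\in\cB_1\},\qquad \mathcal U_j=\cB_0\cup\cB_1^j,\qquad\mathcal P_j=\cB_0\cap\cB_1^j .$$
For $x\in\cA_j$ we have $V_{\mathcal U_j}(x)=V_\cB(x,j)$. For $x\in\cA_{1-j}$, the set $V_\cB(x,1-j)$ contains both $V_{\mathcal P_j}(x)$ and its translate by $1-2j$. So $V_{\mathcal P_j}(x)$ contains no $l$ consecutive integers. By induction,
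$$|\cA_j||\mathcal U_j|\le f(n-1,l),\qquad|\cA_{1-j}||\mathcal P_j|\le f(n-1,l-1).$$
Choose $j$ with $|\cA_j|\ge|\cA_{1-j}|$. Since $|\mathcal U_j|\ge|\mathcal P_j|$ and $|\mathcal U_j|+|\mathcal P_j|=|\cB|$, we get
$$|\cA||\cB|\le2|\cA_j||\mathcal U_j|+2|\cA_{1-j}||\mathcal P_j|\le2f(n-1,l)+2f(n-1,l-1)=f(n,l).\qedhere$$
\end{proof}

\end{document}
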